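\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphprop}[alphthm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F_\alpha}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\tang}{\mathrm{tang}}
\newcommand{\trans}{\mathrm{trans}}

\begin{document}

\title{Sharp weighted restriction estimates in $\R^3$ for $p\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the extension operator of the unit paraboloid in $\R^3$, and let $H$ be a weight of fractal dimension $\alpha\in(2,3]$. Shayya proved that $\|Ef\|_{L^p(B(0,R),Hdx)}\lesssim R^\epsilon A_\alpha(H)^{1/p}\|f\|_q$ if $(\alpha+1)/p+2/q<2$ and $p\geq 3+(\alpha-2)/(\alpha+1)$. We show that the exact threshold for this statement is $p=3$, for every $\alpha$. When $p\geq3$ the estimate holds if and only if $(\alpha+1)/p+2/q\leq2$, and when $p>3$ it holds on all of $\R^3$ with no loss. When $p<3$ it fails near the line $(\alpha+1)/p+2/q=2$. The proof combines the recently announced unweighted restriction theorem with a new interpolation inequality.
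\end{abstract}

\maketitle

\section{Introduction}

Write $e(u)=e^{2\pi iu}$ and $x=(y,t)\in\R^2\times\R$. We study the extension operator of the unit paraboloid,
\[
Ef(x)=\int_{|\omega|\leq1}e(y\cdot\omega+t|\omega|^2)f(\omega)\,d\omega .
\]
The restriction conjecture predicts that $\|Ef\|_{L^p(\R^3)}\lesssim\|f\|_q$ for $p>3$ and $4/p+2/q\leq2$. For $q=\infty$, Guth \cite{G1} reached $p>13/4$ and Wang \cite{W} reached $p>3+3/13$. Wang and Wu \cite{WW} then obtained $q=p>22/7$. A recent preprint of OpenAI \cite{OAI} proves the estimate for all $q=p>3$.

Our concern is what is gained when $dx$ is replaced by a sparse measure $Hdx$. For instance, let $2<\alpha\leq3$, and let $H$ be the characteristic function of the unit neighborhood of $\{\pm m^{3/\alpha}:m\in\mathbb N\}^3$. A ball of radius $r\geq1$ then has $Hdx$-measure $O(r^\alpha)$. For this weight, and for any other with the same growth, we prove that
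\begin{equation}\label{intro}
\|Ef\|_{L^p(Hdx)}\lesssim\|f\|_q\qquad\text{if}\quad p>3\quad\text{and}\quad\frac{\alpha+1}{p}+\frac2q\leq2 .
\end{equation}
The second condition is forced by the Knapp example, and we call its boundary the \emph{Knapp line}.

Shayya \cite{S22}, building on \cite{S17} and \cite{DGOWWZ}, obtained a local form of (\ref{intro}) off the Knapp line for $p\geq3+(\alpha-2)/(\alpha+1)$. The unweighted theorem does not by itself lower this threshold when $\alpha<3$, because the exponents it supplies stay away from the Knapp line. At $p=3$ it yields a local estimate for $q\geq3$, whereas the Knapp line is at $q=6/(5-\alpha)$.

We end this section with an outline of the argument. Put $\beta=3-\alpha$. For functions $F$ with spectrum in the $R^{-1}$-neighborhood of the paraboloid, we prove that
\begin{equation}\label{key}
\int|F|^3H\,dx\lesssim R^\epsilon\big(R^{-1/2}\|F\|_2\big)^{3\beta}\,\|F\|_3^{3(1-\beta)} .
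\end{equation}
This is trivial for $\alpha=3$, and for $\alpha=2$ it is the $L^3$ estimate of \cite{DGL,DGOWWZ}. We prove the intermediate cases by polynomial partitioning, carrying the unweighted norm $\|F\|_3$ through the induction.

The usual step of discarding wave packets gives no control on $\|F\|_3$. Instead, we multiply $F$ by smooth cutoffs to the cells and sort the result by distance to the paraboloid in frequency. If $\|F\|_3$ is large, (\ref{key}) follows from an $L^2$-based estimate on the broad part of $F$. If $\|F\|_3$ is small, H\"older's inequality shows that the wall carries little $L^2$ mass, and induction on the scale handles the cells and the wall alike.

\section{Results}

As in \cite{S17,S22}, for measurable $H:\R^3\to[0,1]$ we let $A_\alpha(H)$ be the least $C$ such that $\int_{B(x,r)}H\leq Cr^\alpha$ for all $x$ and all $r\geq1$. If it is finite, $H$ is a \emph{weight of fractal dimension} $\alpha$. We ask for which $p,q$ the estimate
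\begin{equation}\label{est}
\|Ef\|_{L^p(B(0,R),Hdx)}\leq C_\epsilon R^\epsilon A_\alpha(H)^{1/p}\|f\|_q
\end{equation}
holds for all $\epsilon>0$, all $R\geq1$, all $f$, and all such weights. The following results are known.

\begin{alphthm}[{\cite[Theorem 1.4]{DGOWWZ}}]
If $\alpha\leq2$, then {\rm(\ref{est})} holds with $p=3$ and $q=2$.
\end{alphthm}

\begin{alphthm}[{\cite[Theorem 2.2]{S22}}]\label{thmB}
Let $2<\alpha\leq3$. Then {\rm(\ref{est})} holds if $p\geq3+(\alpha-2)/(\alpha+1)$ and $(\alpha+1)/p+2/q<2$. It can hold only if $p\geq\alpha$ and $(\alpha+1)/p+2/q\leq2$.
\end{alphthm}

\begin{alphthm}[{\cite[Theorem 1.1 and its local smoothing corollary]{OAI}}]\label{thmC}
Let $3<p<\infty$. Then $\|Ef\|_{L^p(\R^3)}\lesssim\|f\|_p$. Moreover, for every $s>2-6/p$,
\[
\|e^{it\Delta}g\|_{L^p(\R^2\times[0,1])}\lesssim\|g\|_{W^{s,p}(\R^2)} .
\]
\end{alphthm}

From now on $2<\alpha\leq3$. Our main estimate is the following.

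\begin{thm}\label{main}
For every $\epsilon>0$, every $R\geq1$ and every weight $H$ of fractal dimension $\alpha$,
\[
\int_{B(0,R)}|Ef|^3H\,dx\leq C_\epsilon R^\epsilon A_\alpha(H)\,\|f\|_2^{3(3-\alpha)}\|f\|_3^{3(\alpha-2)} .
\]
\end{thm}

The product of norms on the right is at most $\|f\|_2^\gamma\|f\|_\infty^{3-\gamma}$ with $\gamma=5-\alpha$. So the main theorem of \cite{S22}, which has $p=(4\alpha+1)/(\alpha+1)$ and $\gamma<2p-\alpha-1$, holds with $p=3$ and $\gamma=2p-\alpha-1$. Theorem \ref{thmB} can accordingly be replaced by the next result.

\begin{thm}\label{range}
{\rm(i)} If $p\geq3$ and $(\alpha+1)/p+2/q\leq2$, then {\rm(\ref{est})} holds.

{\rm(ii)} If {\rm(\ref{est})} holds for some $1\leq p,q\leq\infty$, then
\begin{equation}\label{nec}
\frac{\alpha+1}p+\frac2q\leq2,\qquad
\frac{\alpha+2}p+\frac1q\leq\frac{\alpha+9}6,\qquad
p\geq\frac{4\alpha}{\alpha+1}.
\end{equation}
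\end{thm}

On the Knapp line, the second condition in (\ref{nec}) is equivalent to $p\geq3$. Hence part (i) is false for $(\alpha+1)/2<p<3$, even if the line itself is excluded. The third condition improves the bound $p\geq\alpha$ of \cite{S21} whenever $\alpha<3$. For $p>3$ we also remove the factor $R^\epsilon$.

\begin{thm}\label{global}
If $p>3$ and $(\alpha+1)/p+2/q\leq2$, then
\[
\|Ef\|_{L^p(\R^3,Hdx)}\lesssim A_\alpha(H)^{1/p}\|f\|_q
\]
for all weights $H$ of fractal dimension $\alpha$.
\end{thm}

\begin{remark}\rm
Our positive results use Theorem \ref{thmC}, which is at present a preprint, as a black box. Some such input is unavoidable, since at $\alpha=3$ they amount to the restriction conjecture. Theorem \ref{range}(ii) is independent of it. The problem is thus settled for $p\geq3$. For $p<3$ we prove no estimate, and we do not claim that (\ref{nec}) is sufficient.
\end{remark}

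Let $\cF$ be the set of all measurable $H\geq0$, bounded or not, with $\int_{B(x,r)}H\leq r^\alpha$ for all $x$ and all $r\geq1$. Dividing by $A_\alpha(H)$, we need only prove the positive results for $H\in\cF$, without the factor $A_\alpha(H)$. We keep the notation $\beta=3-\alpha$, and $X\lessapprox Y$ means that $X\leq C_\eta R^\eta Y$ for every $\eta>0$. We also use $Ef$ for $f$ supported in a larger fixed disc; a dilation reduces this to the unit disc.

Section 3 proves Theorem \ref{range}, assuming Theorem \ref{main}. Section 4 collects tools, and Sections 5 and 6 prove Theorems \ref{main} and \ref{global}.

\section{Proof of Theorem \ref{range}}

(i) Let $q=6/(5-\alpha)>2$ and $\|f\|_q=1$. For $k\in\mathbb Z$, let $f_k$ be the part of $f$ where $2^{k-1}<|f|\leq2^k$. It lives on a set of measure $O(2^{-kq})$, so Theorem \ref{main} gives $\|Ef_k\|_{L^3(B(0,R),Hdx)}\lessapprox1$. The same norm is at most $R\|f_k\|_1\lesssim R2^{-|k|}$. Summing in $k$ proves (\ref{est}) at the point $p=3$ of the Knapp line. Interpolation with $\|Ef\|_\infty\leq\|f\|_1$ gives the rest of the line, and H\"older's inequality gives all larger $q$.

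(ii) The first condition is in Theorem \ref{thmB}. For the other two we use the Talbot effect, in the spirit of \cite{BBCRV,B} and of Wolff's planar examples \cite{Wo}. Using it in one variable, with a Knapp example in the other, is an idea found in \cite[Section 3]{DLWZ}. We need a version with bounded data.

Let $R$ be large and let $1\leq M\leq 2R^{1/4}$ be an integer. Take $\phi\in C_0^\infty(-1/2,1/2)$ equal to $1$ on $[-1/4,1/4]$, and put
\[
g(\omega)=\phi(\omega)M^{-1/2}\sum_{k=1}^Me\Big(\frac{k^2}M-\frac{kR\omega}M\Big),\qquad
u(y,t)=\int_\R e(y\omega+t\omega^2)g(\omega)\,d\omega .
\]
Van der Corput's second derivative test gives $|g|\lesssim1$. For $|y|\leq R$ and $4R\leq t\leq8R$, stationary phase in each term gives
\[
|u(y,t)|=(2tM)^{-1/2}\Big|\sum_{k=1}^Me\Big(k\frac{yR}{2Mt}+k^2\Big(\frac1M-\frac{R^2}{4M^2t}\Big)\Big)\Big|+O(M^{1/2}R^{-3/2}).
\]
Let $T$ be the set of $t\in[4R,8R]$ for which the coefficient of $k^2$ is within $1/(100M^2)$ of an integer. Let $Y_t$ be the set of $|y|\leq R$ for which the coefficient of $k$ is within $1/(100M)$ of an integer. Then
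\[
|u(y,t)|\gtrsim M^{1/2}R^{-1/2}\qquad(t\in T,\ y\in Y_t).
\]
Both sets consist of intervals of length $\sim1$, spaced $\sim M^2$ apart in $T$ and $\sim M$ apart in $Y_t$. In particular $|T|\sim R/M^2$ and $|Y_t|\sim R/M$.

First take $M\sim R^{\beta/6}$, and let $f(\omega)=g(\omega_1)$ for $0\leq\omega_2\leq R^{-1/2}/100$ and $f=0$ otherwise. Let $H$ be the characteristic function of $\{t\in T,\ y_1\in Y_t,\ |y_2|\leq R^{1/2}\}$. A ball of radius $r\geq1$ has $Hdx$-measure
\[
\lesssim\min(r,R^{1/2})(1+r/M)(1+r/M^2).
\]
This is $O(r^2)$ if $r\leq M^2$, and $O(\min(r,R^{1/2})r^2R^{-\beta/2})$ if $r\geq M^2$. So $A_\alpha(H)\lesssim1$. Also $\int H\sim R^{1+\alpha/2}$, $\|f\|_q\lesssim R^{-1/(2q)}$, and $|Ef|\gtrsim R^{\beta/12-1}$ where $H=1$. Hence (\ref{est}) forces
\[
\frac{\alpha+2}{2p}+\frac\beta{12}-1\leq-\frac1{2q},
\]
which is the second condition.

Next take $M\sim R^{\beta/4}$ and $f(\omega)=g(\omega_1)g(\omega_2)$. Let $H$ be the characteristic function of $\{t\in T,\ y_1,y_2\in Y_t\}$. For $1\leq r\leq R$, a ball of radius $r$ has measure $\lesssim(1+r/M)^2(1+r/M^2)\lesssim r^\alpha$, and $\int H\sim R^\alpha$. So $A_\alpha(H)\lesssim1$. As $|f|\lesssim1$ and $|Ef|\gtrsim R^{\beta/4-1}$ where $H=1$, we get $\alpha/p\leq1-\beta/4$. This is the third condition. \qed

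\section{Overview of the polynomial partitioning method}

\subsection{Local constancy and parabolic scaling}

Let $r\geq1$ and $p\geq1$. If $G$ has spectrum in a ball of radius $O(1/r)$, then $|G|^p\lesssim|G|^p*\phi_r$, where $\phi_r\geq0$ is a rapidly decreasing bump of integral $1$ at scale $r$. Thus, for $H\in\cF$,
\begin{equation}\label{locconst}
\int|G|^pH\lesssim\int|G|^p\,(H*\phi_r)\lesssim r^{-\beta}\int|G|^p .
\end{equation}

Let $\tau$ be a square with center $\omega_\tau$ and side $\rho\leq1$. The substitution $\omega=\omega_\tau+\rho\omega'$ corresponds to the map $L_\tau(y,t)=(\rho(y+2t\omega_\tau),\rho^2t)$. The preimage under $L_\tau$ of a ball of radius $r$ is covered by $O(1/\rho)$ balls of radius $r/\rho$. Therefore
\begin{equation}\label{push}
(L_\tau)_*(Hdx)=C\rho^{-\alpha-1}H'dx\quad\text{with }H'\in\cF .
\end{equation}

\subsection{The broad part}

We use the broad--narrow inequality of \cite{BG} with many caps, as in \cite{G2}. Let $z_\tau$ be complex numbers indexed by the lattice squares of side $1/K$ in a bounded region, and let $J\geq1$. Then
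\begin{equation}\label{bn}
\Big|\sum_\tau z_\tau\Big|\leq25J\max_\tau|z_\tau|+CK^2\max_{\tau_1,\dots,\tau_J}\ \min_{j\leq J}|z_{\tau_j}|,
\end{equation}
where the last maximum is over $J$-tuples whose doubles $2\tau_j$ are pairwise $1/K$-separated. To see this, repeatedly select the largest remaining $|z_\tau|$ and remove the $5\times5$ block of squares centered at $\tau$. After $J-1$ removals, no remaining term exceeds the $J$th selection.

\subsection{Polynomial partitioning}

\begin{alphthm}[{\cite[Corollary 1.7]{G1}}]\label{poly}
Let $0\leq G\in L^1(\R^3)$ be non-zero and let $D\geq1$ be an integer. There is a product $P$ of distinct non-singular polynomials, with $\deg P\leq D$, such that $\R^3\setminus Z(P)$ is a disjoint union of open cells $O_i$ satisfying $\int_{O_i}G\sim D^{-3}\int G$.
\end{alphthm}

The next statement collects the known facts about wave packets that we need. Let $\delta>0$ be small, let $\delta_1>0$ be sufficiently small in terms of $\delta$, and let $D\sim R^{\delta_1}$. Let $P$ be a product of distinct non-singular polynomials with $\deg P\lesssim D$. Let $\{O\}$ be disjoint unions of components of $\R^3\setminus Z(P)$, and let $W$ be the $R^{1/2+\delta}$-neighborhood of $Z(P)$. Given a ball $B$ of radius $R$, choose $O(R^{3\delta})$ finitely overlapping balls $B_k$ of radius $R^{1-\delta}$ whose concentric halves cover $B$.

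\begin{alphprop}\label{packets}
To each $f$ with $\|f\|_2\leq1$ one can attach functions $f_O$, $f_{k,\trans}$ and $f_{k,\tang}$, supported within $O(R^{-1/2})$ of the support of $f$, with the following properties. Identities hold up to errors that decay rapidly in $R$, and $C$ is an absolute constant.

{\rm(a)} $Ef=Ef_O$ on $(B\cap O)\setminus W$, and $\sum_O\|f_O\|_2^2\lesssim D$.

{\rm(b)} $Ef=Ef_{k,\trans}+Ef_{k,\tang}$ on $B\cap B_k\cap W$. Moreover, $\|f_{k,\tang}\|_2\lesssim1$ and $\sum_k\|f_{k,\trans}\|_2^2\lesssim D^C$.

{\rm(c)} Let $f,g$ be two such functions with $1/K$-separated supports. Let $Y\subset B_k$ be a union of $N$ lattice cubes of side $R^{(1-\delta)/2}$, on which the $L^6$ norms of $Ef_{k,\tang}$, and likewise those of $Eg_{k,\tang}$, agree up to a factor $2$. Then
\[
\int_Y|Ef_{k,\tang}\,Eg_{k,\tang}|^3\lesssim_KR^{-1+C\delta}N^{-1}.
\]
\end{alphprop}

Parts (a) and (b) are from \cite[Section 3]{G1}. Part (c) is the bilinear refined Strichartz estimate of \cite[Section 7]{DGL}; see also \cite[Theorem 3.2]{DGOWWZ} with $d=3$, $m=2$. It is applied to the tangential functions in $B_k$ exactly as in \cite[Section 4]{DGOWWZ}.

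\section{Proof of Theorem \ref{main}}

Put
\[
\nu(p)=\frac\alpha2-\frac{p(\alpha+2)}{12},\qquad p_1=\frac{6\alpha}{\alpha+2}.
\]
Then $\nu(3)=(1-\beta)/4$, $\nu(p_1)=0$ and $3<p_1<\alpha+1$. Also put
\[
\cN(R,L)=\{(\omega,s):\omega\in[-L,L]^2,\ |s-|\omega|^2|\leq L/R\}.
\]
Fix a Schwartz function $\psi\geq0$ with spectrum in the unit ball and $\psi\geq1$ on the unit ball. For $B=B(x_B,R)$ let $\psi_B(x)=\psi((x-x_B)/R)$.

\subsection{Estimate on the tangential part}

In the setting of Proposition \ref{packets}(c), let $G=Ef_{k,\tang}\,Eg_{k,\tang}$. We claim that for $H\in\cF$ and $3\leq p\leq p_1$,
\begin{equation}\label{tang}
\int_{\frac12B_k}|G|^{p/2}H\lesssim_KR^{\nu(p)+C\delta}.
\end{equation}
For $p=3$ this is \cite[Corollary 3.4]{DGOWWZ}, and the same proof works in general. Replace $1_{\frac12B_k}H$ by its convolution with $\phi_1$. This is a bounded function in $C\cF$ with negligible mass outside $\frac34B_k$. Apart from cubes that contribute negligibly, the lattice cubes fall into $O(\log^2R)$ sets $Y$ as in (c). By H\"older's inequality, each $Y$ contributes at most a constant times
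\[
(R^{-1+C\delta}N^{-1})^{p/6}(NR^{\alpha/2})^{1-p/6}\leq R^{\nu(p)+C\delta},
\]
because $p\geq3$. This proves (\ref{tang}).

\subsection{Estimate on the broad part}

\begin{prop}\label{broad}
Let $3\leq p\leq p_1$ and $\epsilon>0$. There is an integer $J$ with the following property. Suppose $K\geq1$ and $F_1,\dots,F_J\in L^2$ have spectra in $\cN(R,K)$ whose projections to the $\omega$-plane are pairwise $1/K$-separated. Then for $H\in\cF$ and any ball $B$ of radius $R\geq1$,
\[
\int_B\min_j|F_j|^pH\lesssim_{K,\epsilon}R^{\nu(p)+\epsilon}\max_j\big(R^{-1/2}\|F_j\|_2\big)^p .
\]
\end{prop}

\begin{proof}
We first treat extensions. Let $\kappa_J$ be the infimum of all $\kappa\geq0$ such that, for every $K$,
\[
I:=\int_B\min_{j\leq J}|Ef_j|^pH\lesssim_KR^\kappa\max_j\|f_j\|_2^p
\]
whenever the $f_j$ have pairwise $1/K$-separated supports in $[-K,K]^2$. The sequence $\kappa_J$ is non-increasing, and $\kappa_1\leq\alpha$.

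Fix $\kappa>\kappa_J$ and consider $J+1$ functions of norm at most $1$. We may assume that $R$ is large and $I\geq1$, so rapidly decaying errors can be ignored. Apply Theorem \ref{poly} to the integrand of $I$, with $D\sim R^{\delta_1}$. As in \cite{W}, add to $Z(P)$ the $O(D)$ planes of a grid of side $R/D$, and subdivide the cells accordingly. Each new cell meeting $B$ has diameter $O(R/D)$ there.

Let $I_O$ be the part of $I$ coming from $O\setminus W$. Then $I_O\lesssim D^{-3}I$. By Proposition \ref{packets}(a), also $I_O\lesssim(R/D)^\kappa w_O^{p/2}$ with $\sum_Ow_O\lesssim D$. If $\sum_OI_O\geq I/2$, it follows that
\[
I\lesssim(D^{-3}I)^{1-2/p}\sum_OI_O^{2/p}\lesssim(D^{-3}I)^{1-2/p}(R/D)^{2\kappa/p}D .
\]
Hence $I\lesssim D^{3-p}(R/D)^\kappa\lesssim R^{(1-\delta_1)\kappa}$.

Otherwise $W$ carries half of $I$. At a point of $B\cap W\cap\frac12B_k$, either two of the tangential terms or $J$ of the transversal terms are $\gtrsim\min_j|Ef_j|$. We use (\ref{tang}) in the first case. In the second we use the definition of $\kappa_J$ on $B_k$ and Proposition \ref{packets}(b). Summing in $k$ gives $I\lesssim R^{\nu(p)+C\delta}+D^CR^{(1-\delta)\kappa}$. Altogether,
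\[
\kappa_{J+1}\leq\max\{(1-\delta_1)\kappa_J,\ (1-\delta)\kappa_J+C\delta_1,\ \nu(p)+C\delta\}.
\]
If $\lim\kappa_J>\nu(p)\geq0$, we reach a contradiction by taking first $\delta$ and then $\delta_1$ small and letting $J\to\infty$. So we may fix $J$ with $\kappa_J<\nu(p)+\epsilon/2$.

Now let $F_j$ be as in the statement, with $R^{-1/2}\|F_j\|_2\leq1$, and translate $B$ to the origin. Taylor expansion of $e(ut)$, where $u=s-|\omega|^2$, gives
\[
F_j=\sum_{n\geq0}\frac{(2\pi it/R)^n}{n!}Eg_{j,n},\qquad
g_{j,n}(\omega)=\int(Ru)^n\widehat{F_j}(\omega,|\omega|^2+u)\,du .
\]
Here $\|g_{j,n}\|_2\lesssim_KK^n$, so the terms with $n>\log R$ are negligible on $B$. For the others use $\min_j\max_na_{j,n}=\max_{n_1,\dots,n_J}\min_ja_{j,n_j}$ and the estimate for extensions. The loss is a power of $\log R$.
\end{proof}

\subsection{Two lemmas on the distance to the paraboloid}

Fix a smooth $\varphi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\Pi_r$ be the Fourier multiplier with symbol $\varphi(r(s-|\omega|^2))$.

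\begin{lemma}\label{BR}
If $\widehat G$ is supported where $|\omega|\leq20$, then $\|\Pi_rG\|_3\lesssim_\eta r^\eta\|G\|_3$ for all $r\geq1$ and $\eta>0$.
\end{lemma}

\begin{proof}
Let $U(u)$ be the operator on $\R^2$ with symbol $e(u|\omega|^2)\zeta(\omega)$, where $\zeta\in C_0^\infty$ equals $1$ for $|\omega|\leq20$. Rescale the second estimate of Theorem \ref{thmC} with $p$ close to $3$, and interpolate with the trivial $L^2$ bound. This gives
\[
\int_{-L}^L\|U(u)g\|_3^3\,du\lesssim_\eta L^{1+\eta}\|g\|_3^3\qquad(L\geq1).
\]
If $\widehat k=\varphi$, then $\Pi_rG(\cdot,t)=\int r^{-1}k(u/r)\,U(u)G(\cdot,t-u)\,du$. Since $k$ decays rapidly, Jensen's inequality and Fubini's theorem finish the proof.
\end{proof}

The next lemma replaces the fact that a tube enters at most $D+1$ cells.

\begin{lemma}\label{cut}
Let $F\in L^2$ have spectrum in $\cN(R,10)$. Let $\chi_i\geq0$ be finitely many functions with spectrum in $B(0,3R^{-1/2})$ and $\sum_i\chi_i\lesssim1$. Assume that, for some $D\geq1$ and all $x,v\in\R^3$ and $h>0$,
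\begin{equation}\label{var}
\sum_i\int_\R|\chi_i(x+(u+h)v)-\chi_i(x+uv)|\,du\lesssim Dh .
\end{equation}
Then for $1\leq r\leq R$,
\[
\sum_i\int_{|s-|\omega|^2|\geq1/r}|\widehat{\chi_iF}|^2\lesssim\frac{Dr}R\|F\|_2^2 .
\]
\end{lemma}

\begin{proof}
We may assume $r\leq cR$ for a small constant $c$, since otherwise the claim follows from $\sum\chi_i^2\lesssim1$. Write $F=\sum_\theta F_\theta$ by restricting $\omega$ to squares $\theta$ of side $R^{-1/2}$. For fixed $i$, the spectra of the $\chi_iF_\theta$ overlap boundedly. So it suffices to treat a single $F_\theta$.

Let $\omega_\theta$ be the center of $\theta$, and put $\xi_\theta=(\omega_\theta,|\omega_\theta|^2)$, $v=(-2\omega_\theta,1)$ and $G(x)=e(-x\cdot\xi_\theta)F_\theta(x)$. For $\xi=(\omega,s)$ in the spectrum of $F_\theta$ or of $\chi_iF_\theta$,
\[
\lambda:=(\xi-\xi_\theta)\cdot v=s-|\omega|^2+|\omega-\omega_\theta|^2=s-|\omega|^2+O(1/R).
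\]
In the region of integration we therefore have $|\lambda|\geq1/(2r)$, and so $r^{-1}\int_0^r|e(h\lambda)-1|^2dh\gtrsim1$. By Plancherel's theorem, it is enough to prove that
\[
\sum_i\|(\chi_iG)(\cdot+hv)-\chi_iG\|_2^2\lesssim\frac{Dr}R\|G\|_2^2\qquad(0<h\leq r).
\]
For almost every $x$, the function $g(u)=G(x+uv)$ has spectrum in $|\lambda|\lesssim1/R$. Hence $\|g\|_\infty^2\lesssim R^{-1}\|g\|_2^2$ and $\|g(\cdot+h)-g\|_2\lesssim(h/R)\|g\|_2$. By the product rule for differences and (\ref{var}), the line through $x$ contributes
\[
\lesssim Dh\|g\|_\infty^2+\|g(\cdot+h)-g\|_2^2\lesssim\frac{Dr}R\|g\|_2^2 .
\]
Now integrate over all lines parallel to $v$.
\end{proof}

\subsection{Estimate on $Ef$}

Set $\Phi_R(F)=(R^{-1}\|F\|_2^2)^{3\beta/2}\|F\|_3^{3(1-\beta)}$. By H\"older's inequality,
\begin{equation}\label{add}
\sum_i\Phi_R(F_i)\leq\Big(R^{-1}\sum_i\|F_i\|_2^2\Big)^{3\beta/2}\Big(\sum_i\|F_i\|_3^3\Big)^{1-\beta}.
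\end{equation}

\begin{prop}\label{interp}
If $F\in L^2$ has spectrum in $\cN(R,L)$ and $H\in\cF$, then
\[
\int|F|^3H\lesssim_{L,\epsilon}R^\epsilon\Phi_R(F)\qquad\text{for every }\epsilon>0 .
\]
\end{prop}

Theorem \ref{main} follows on taking $F=\psi_{B(0,R)}Ef$. Indeed, $\|F\|_2\lesssim R^{1/2}\|f\|_2$, and interpolating this bound with Theorem \ref{thmC} gives $\|F\|_3\lessapprox\|f\|_3$.

\begin{proof}[Proof of Proposition \ref{interp}]
Let $\cC(R)$ be the best constant in $\int|F|^3H\leq\cC(R)\Phi_R(F)$ for $L=1$. The dilation $(\omega,s)\mapsto(\omega/L,s/L^2)$ shows that the best constant for general $L\geq1$ is $O_L(\cC(R))$. By (\ref{locconst}) and Bernstein's inequality, $\cC(R)\lesssim R^{3/2}$.

Fix $0<\epsilon<1$, and let $\delta=\epsilon/8$. Let $J$ be given by Proposition \ref{broad} for $p=3$ and $\epsilon/2$. We shall choose constants $K$, $R_0$ and $M$, in this order. Suppose that $R\geq R_0$ and that $\cC(r)\leq Mr^\epsilon$ for $1\leq r\leq R/2$. We must show that $\cC(R)\leq MR^\epsilon$.

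Cover $\R^3$ by finitely overlapping balls $B$ of radius $R$, and apply (\ref{add}) to the functions $\psi_BF$. At the cost of an absolute constant, this reduces matters to bounding
\[
I=\int_B|F|^3H
\]
by a multiple of $\Phi_R(F)$, for one ball $B$ and for $F$ with spectrum in $\cN(R,10)$. We may assume $I>0$. Write $w=R^{-1}\|F\|_2^2$.

\medskip
\noindent\emph{Case 1: $\|F\|_3^3\geq R^{1/4-2\delta}w^{3/2}$.}
Write $F=\sum_\tau F_\tau$ using a smooth partition of unity in $\omega$, subordinate to the doubles of the lattice squares $\tau$ of side $1/K$. Apply (\ref{bn}) pointwise. In this case $\Phi_R(F)\geq R^{\nu(3)-2\delta}w^{3/2}$. So by Proposition \ref{broad}, the second term in (\ref{bn}) contributes at most $C_KR^{\epsilon/2+2\delta}\Phi_R(F)$.

For the first term, write $|F_\tau|=|G\circ L_\tau|$, where $G$ has spectrum in $\cN(R/K^2,10)$. We have $\|G\|_p^p=K^{-4}\|F_\tau\|_p^p$, so
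\[
\Phi_{R/K^2}(G)=K^{-3\beta-4(1-\beta)}\Phi_R(F_\tau)=K^{-\alpha-1}\Phi_R(F_\tau).
\]
This factor cancels the one in (\ref{push}), and hence $\int|F_\tau|^3H\lesssim\cC(R/K^2)\Phi_R(F_\tau)$. Also $\sum_\tau\|F_\tau\|_p^p\lesssim\|F\|_p^p$ for $p=2,3$, uniformly in $K$, by interpolation between $L^2$ and $L^\infty$. Using (\ref{add}), we obtain
\begin{equation}\label{case1}
I\leq\big(CJ^3K^{-2\epsilon}MR^\epsilon+C_KR^{3\epsilon/4}\big)\Phi_R(F),
\end{equation}
with $C$ independent of $K$.

\medskip
\noindent\emph{Case 2: $\|F\|_3^3<R^{1/4-2\delta}w^{3/2}$.}
Let $D=\lceil R^{\delta\epsilon/3}\rceil$. Let $\varrho(x)=R^{-3/2}\varrho_0(R^{-1/2}x)$, where $\varrho_0\geq0$ is an even Schwartz function of integral $1$ with spectrum in the unit ball. Apply Theorem \ref{poly} to $(1_B|F|^3H)*\varrho$, obtaining cells $O_i$, $i\geq1$. Define
\[
\chi_i=1_{O_i}*\varrho\quad(i\geq1),\qquad\chi_0=\psi_B\Big(1-\sum_{i\geq1}\chi_i^2\Big),\qquad I_i=\int_B|\chi_iF|^3H .
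\]
Then $\sum_{i\geq1}\chi_i=1$. At each point of $B$, either some $\chi_i$ with $i\geq1$ is at least $1/2$, or $\chi_0\geq1/2$. Consequently,
\begin{equation}\label{split}
I\leq8I_0+8\sum_{i\geq1}I_i,\qquad I_i\leq\int_B\chi_i|F|^3H\lesssim D^{-3}I\quad(i\geq1).
\end{equation}

A line not contained in $Z(P)$ meets it in at most $D$ points. So the functions $1_{O_i}$ satisfy (\ref{var}), and by averaging so do the $\chi_i$, $i\geq1$. The product rule extends this to $\chi_0$. Thus Lemma \ref{cut} applies to $\{\chi_i\}_{i\geq0}$.

We also need the size of $\chi_0$. The quantity $1-\sum_{i\geq1}\chi_i(x)^2$ is the probability that $x-a$ and $x-b$ are not in a common cell, where $a,b$ are independent with law $\varrho\,dx$. For fixed $a\neq b$, such points $x$ occupy length at most $D|a-b|$ on almost every line parallel to $a-b$. They therefore occupy volume $O(D|a-b|R^2)$ in any ball of radius $R$. Since $\psi_B$ decays rapidly, this gives
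\begin{equation}\label{wallvol}
\int\chi_0^6\lesssim\int\chi_0\lesssim DR^{5/2}.
\end{equation}

Now let $G=\chi_iF$ for some $i\geq0$, and let $1\leq r_0\leq R/2$ be dyadic. On the spectrum of $G$ we have $|s-|\omega|^2|\lesssim R^{-1/2}$, so
\[
G=\Pi_{r_0}G+\sum_{2\leq r\leq r_0}(\Pi_{r/2}-\Pi_r)G,
\]
the sum being over dyadic $r$. The first term has spectrum in $\cN(r_0,13)$. The term indexed by $r$ has spectrum in the part of $\cN(r,13)$ where $|s-|\omega|^2|\geq1/r$. Apply the induction hypothesis to each of these $O(\log R)$ terms, and bound their $L^3$ norms by Lemma \ref{BR}. We get
\begin{equation}\label{piece}
I_i\lessapprox Mr_0^\epsilon\,\mathcal E_i^{3\beta/2}\|\chi_iF\|_3^{3(1-\beta)},
\end{equation}
where
\[
\mathcal E_i=\frac1{r_0}\|\chi_iF\|_2^2+\sum_{2\leq r\leq r_0}\frac1r\int_{|s-|\omega|^2|\geq1/r}|\widehat{\chi_iF}|^2 .
\]

Suppose first that $\sum_{i\geq1}I_i\geq I/16$, and take $r_0\sim R/D$. By Lemma \ref{cut}, $\sum_{i\geq1}\mathcal E_i\lessapprox Dw$. Also $\sum_{i\geq1}\|\chi_iF\|_3^3\leq\|F\|_3^3$. Put $\vartheta=2/(2+\beta)$, so that $\vartheta(3\beta/2+1-\beta)=1$. By (\ref{split}), (\ref{piece}) and H\"older's inequality,
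\[
I\lesssim(D^{-3}I)^{1-\vartheta}\sum_{i\geq1}I_i^\vartheta
\lessapprox(D^{-3}I)^{1-\vartheta}\big(M(R/D)^\epsilon D^{3\beta/2}\Phi_R(F)\big)^\vartheta .
\]
Since $3(1-\vartheta)=3\beta\vartheta/2$, this reduces to $I\lessapprox M(R/D)^\epsilon\Phi_R(F)$.

Otherwise $I\leq16I_0$, and we take $r_0\sim R^{1-\delta}$. By (\ref{wallvol}) and the assumption of Case 2,
\[
r_0^{-1}\|\chi_0F\|_2^2\leq r_0^{-1}\|\chi_0\|_6^2\|F\|_3^2\lesssim R^{\delta-1}\cdot D^{1/3}R^{5/6}\cdot R^{1/6-4\delta/3}w\leq Dw .
\]
Together with Lemma \ref{cut}, this gives $\mathcal E_0\lessapprox Dw$. So (\ref{piece}) yields $I\lessapprox MR^{(1-\delta)\epsilon}D^{3/2}\Phi_R(F)$.

By the choice of $D$, both alternatives imply
\begin{equation}\label{case2}
I\leq C_\epsilon R^{-\delta\epsilon^2/6}MR^\epsilon\Phi_R(F).
\end{equation}

\medskip
Finally, choose $K$ so that $J^3K^{-2\epsilon}$ is small, then $R_0$ large, and then $M\geq1$ large enough to cover all $R\leq R_0$. By (\ref{case1}) and (\ref{case2}), the induction closes.
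\end{proof}

\section{Proof of Theorem \ref{global}}

Let $d\mu=Hdx$ with $H\in\cF$, and put $a=(\alpha+1)/2$. All functions below are supported in a fixed square. We write $f_\tau=f1_\tau$, and we say that $f$ has \emph{size} $\sigma$ if $|f|\leq1_S$ for a set $S$ with $|S|\leq\sigma\lesssim1$. Such an $f$ satisfies $|Ef|\leq\sigma$.

\subsection{Removing the ball}

\begin{lemma}\label{weak}
{\rm(i)} If $f$ has size $\sigma$, then $\mu\{|Ef|>h\}\lesssim_\epsilon h^{-3-\epsilon}\sigma^{3-a}$ for every $\epsilon>0$.

{\rm(ii)} For each $p_2>p_1$ there is a $J$ such that
\[
\mu\{\min_{j\leq J}|Ef_j|>h\}\lesssim_Kh^{-p_2}\max_j\|f_j\|_2^{p_2}
\]
whenever $f_1,\dots,f_J$ have pairwise $1/K$-separated supports.
\end{lemma}

\begin{proof}
In (ii), normalize so that $\max_j\|f_j\|_2=1$. In both parts we may assume $h\lesssim1$. By the Stein--Tomas theorem and local constancy, the set in question is covered by $O(h^{-4})$ unit cubes.

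Fix $\eta>0$. By Tao's covering lemma \cite[Lemma 3.3]{T}, these cubes can be covered by $O_\eta(h^{-\eta})$ families of balls. Each family consists of $n\lesssim h^{-4}$ balls of a common radius $1\leq R\lesssim h^{-C(\eta)}$, with $(nR)^3$-separated centers. For each family,
\begin{equation}\label{sparse}
\sum_B\|\psi_BEg\|_2^2\lesssim R\|g\|_2^2 .
\end{equation}
To see this, insert a smooth frequency cutoff in $E$, so that the kernel of $EE^*$ is $O((1+|x|)^{-1})$. The operator $\psi_BEE^*\psi_{B'}$ has norm $O(R)$ if $B=B'$. Otherwise it has Hilbert--Schmidt norm $O(R^3/|x_B-x_{B'}|)$. Schur's test now gives (\ref{sparse}).

For (ii), apply Proposition \ref{broad} with $p=p_1$ to the functions $\psi_BEf_j$; the same bound is trivial if $R\leq4K$. Take its $\epsilon$ small in terms of $\eta$, and sum over $B$ by (\ref{sparse}). Each family contributes measure $O(h^{-p_1-\eta})$, which suffices if $2\eta\leq p_2-p_1$.

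For (i), we may assume $h\leq\sigma$. H\"older's inequality and Theorem \ref{thmC}, with $p>3$ close to $3$, give
\[
\sum_B\|\psi_BEf\|_3^3\lesssim(nR^3)^{1-3/p}\sigma^{3/p}\lesssim h^{-\eta}\sigma .
\]
By Proposition \ref{interp}, (\ref{add}) and (\ref{sparse}), each family contributes measure
\[
\lesssim h^{-3-2\eta}\sigma^{3\beta/2+1-\beta}=h^{-3-2\eta}\sigma^{3-a}.\qedhere
\]
\end{proof}

\subsection{A bilinear estimate beyond the Knapp line}

\begin{lemma}\label{bil}
For each $3<p<\infty$ there is a $c>0$ with the following property. If $f_1,f_2$ have size $\sigma$ and $1$-separated supports, then
\[
\int\min(|Ef_1|,|Ef_2|)^p\,d\mu\lesssim\sigma^{p-a+c}.
\]
\end{lemma}

\begin{proof}
For $0<b\leq1$, let $X_b$ be the set where the minimum exceeds $b\sigma$. Lemma \ref{weak}(i) gives $\mu(X_b)\lesssim b^{-3-\epsilon}\sigma^{-a-\epsilon}$. We claim that also
\begin{equation}\label{gain}
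\mu(X_b)\lesssim b^{-4}\sigma^{-a+c_0}
\end{equation}
for some $c_0=c_0(\alpha)>0$. Take the geometric mean of the two bounds, with a fixed weight less than $\min(1,p-3)$ on (\ref{gain}), and then take $\epsilon$ small. This gives $\mu(X_b)\lesssim b^{-\tilde p}\sigma^{-a+c}$ with $\tilde p<p$ and $c>0$. Integration in $b$ proves the lemma.

To prove (\ref{gain}), fix $p_2\in(p_1,2a)$ and the corresponding $J$ from Lemma \ref{weak}(ii). Given $\epsilon>0$, choose an integer $K$ with $25J\leq K^\epsilon$, and then $k_0\geq0$ with $\rho_0:=K^{-k_0}\sim_K\sigma^{3/8}$. Iterate (\ref{bn}) through the lattice squares of sides $1,K^{-1},\dots,\rho_0$. This costs a factor $(25J)^{k_0}\lesssim\sigma^{-\epsilon}$ and produces $k_0+1\lesssim\sigma^{-\epsilon}$ terms. So there is a $\lambda\sim b\sigma^{1+2\epsilon}$ such that each point of $X_b$ satisfies one of the following.
\begin{itemize}
\item[(1)] For $i=1$ or $2$, some square $\tau$ of side $\rho>\rho_0$ has $J$ children $\tau_j$, pairwise $\rho/K$-separated, with $\min_j|Ef_{i,\tau_j}|>\lambda$.
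\item[(2)] There are squares $\tau,\tau'$ of side $\rho_0$ with $|Ef_{1,\tau}|>\lambda$ and $|Ef_{2,\tau'}|>\lambda$.
\end{itemize}

By parabolic scaling, (\ref{push}) and Lemma \ref{weak}(ii), the points of type (1) have measure
\[
\lesssim\sum_{i,\rho,\tau}\rho^{-2a}\Big(\frac{\rho\|f_{i,\tau}\|_2}\lambda\Big)^{p_2}
\lesssim\rho_0^{p_2-2a}\sigma^{p_2/2}\lambda^{-p_2}
\lesssim b^{-4}\sigma^{-a+(2a-p_2)/8-8\epsilon}.
\]

In case (2), the product $Ef_{1,\tau}Ef_{2,\tau'}$ has spectrum in a ball of radius $O(\rho_0)$. The convolution of the surface measures on two separated $\rho_0$-caps has density $O(\rho_0)$. So (\ref{locconst}), Plancherel's theorem and the Cauchy--Schwarz inequality give
\[
\int|Ef_{1,\tau}Ef_{2,\tau'}|^2d\mu\lesssim\rho_0^{\beta+1}\|f_{1,\tau}\|_2^2\|f_{2,\tau'}\|_2^2 .
\]
The points of type (2) thus have measure
\[
\lesssim\lambda^{-4}\rho_0^{\beta+1}\sigma^2\lesssim b^{-4}\sigma^{-a+\alpha/8-8\epsilon}.
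\]
Taking $\epsilon$ small proves (\ref{gain}).
\end{proof}

\subsection{Summation on the Knapp line}

We follow the scheme of \cite{TVV}. Its orthogonality argument is not available with a weight, so we use a pointwise inequality instead. For dyadic squares of side $\rho$, write $\tau\sim\tau'$ if their distance lies in $[\rho,10\rho]$. We claim that
\begin{equation}\label{whitney}
|Ef(x)|\leq36\sum_{k\geq1}\ \max_{\tau\sim\tau'\text{ of side }2^{-k}}\ \min(|Ef_\tau(x)|,|Ef_{\tau'}(x)|).
\end{equation}
Start with $\Omega_0=[-1,1]^2$. Among the at most $36$ dyadic squares of side $2^{-k}$ in $\Omega_{k-1}$, let $\tau_k$ maximize $|Ef_\tau(x)|$, and put $\Omega_k=\Omega_{k-1}\cap3\tau_k$. Every square $\tau$ removed at this step satisfies $\tau\sim\tau_k$ and $|Ef_\tau(x)|\leq|Ef_{\tau_k}(x)|$. Since $Ef_{\Omega_k}(x)\to0$, (\ref{whitney}) follows by telescoping.

Let $3<p<\infty$ and $|f|\leq1_S$, with $|S|=\sigma$. For $\tau\sim\tau'$ of side $\rho$, put $\sigma_{\tau\tau'}=|S\cap(\tau\cup\tau')|$. Parabolic scaling, (\ref{push}) and Lemma \ref{bil} give
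\[
\int\min(|Ef_\tau|,|Ef_{\tau'}|)^p\,d\mu\lesssim\rho^{2p-2a}\big(\sigma_{\tau\tau'}/\rho^2\big)^{p-a+c}.
\]
We have $\sum_{\tau\sim\tau'}\sigma_{\tau\tau'}\lesssim\sigma$, $\sigma_{\tau\tau'}\lesssim\min(\sigma,\rho^2)$ and $p-a>1$. So the sum over all pairs of side $\rho$ is
\[
\lesssim\sigma^{p-a}\min\big((\sigma/\rho^2)^c,\ (\rho^2/\sigma)^{p-a-1}\big).
\]
The $p$th roots of these bounds are summable over dyadic $\rho$. By (\ref{whitney}),
\[
\|Ef\|_{L^p(\mu)}\lesssim|S|^{1-a/p}.
\]
This is a restricted type estimate at each point of the Knapp line with $3<p<\infty$, and $q<p$ at all these points. The Marcinkiewicz interpolation theorem gives the strong type estimate on the same open segment. Larger $q$ follow by H\"older's inequality, and the case $p=\infty$ is trivial. \qed

\end{document}
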